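\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\hU}{\widehat{\mathcal{U}}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Nb}{\overline{N}}
\newcommand{\FS}{\omega_{\mathrm{FS}}}
\newcommand{\Nram}{N_{\mathrm{ram}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Moving targets for $J$-holomorphic curves]{On the Second Main Theorem with moving targets\\ for $J$-holomorphic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi\colon X\to B$ be a fibration of a tamed almost complex surface by $J$-holomorphic curves, and let $D\subset X$ be a horizontal $J$-curve with arbitrary singularities. Assume that $D$ avoids the nodes of the fibers and that a general fiber punctured along $D$ is hyperbolic. For an entire $J$-holomorphic curve $f$ lying neither in $D$ nor in a fiber, we prove that
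\[
T_f(r,K_X+D)\le \Nb_f(r,D)+C\,T_{\pi\circ f}(r)+O\Bigl(\sqrt{T_f(r)\log T_f(r)}\Bigr)
\]
outside an exceptional set of radii, where intersections are counted without multiplicity. This carries Yamanoi's theorem on moving targets over to non-integrable structures. We also obtain the corresponding height inequality for closed $J$-curves, and the Second Main Theorem for small solutions of a nonlinear Cauchy--Riemann equation.
\end{abstract}

\maketitle

\section{Introduction}

A meromorphic function $a$ on $\C$ is \emph{small} with respect to a meromorphic function $f$ if $T_a(r)=o(T_f(r))$. Nevanlinna asked whether the constants in his Second Main Theorem can be replaced by distinct small functions $a_1,\dots,a_q$. Osgood \cite{Os} and Steinmetz \cite{St} did this when the zeros of $f-a_j$ are counted with multiplicity. The complete answer is the theorem of Yamanoi \cite{Ya}: for every $\varepsilon>0$, outside an exceptional set of radii,
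\[
(q-2-\varepsilon)T_f(r)\le\sum_{j=1}^q\Nb(r,f=a_j).
\]
In its geometric form, this theorem concerns curves in a fibered surface whose projection to the base grows slowly. For a compact source it is the $1+\varepsilon$ conjecture of Vojta \cite{Vo} over function fields, which was also proved by McQuillan \cite{MQ}. See \cite{Cur} for a recent proof.

Part of value distribution theory is known to survive when the complex structure is not integrable. For a tamed almost complex structure $J$ on $\PP^2$, Duval \cite{Du04} proved Green's theorem on five lines, and Saleur \cite{Sa} proved the theorems of Borel and Bloch on four lines. Duval \cite{Du18} then obtained Cartan's Second Main Theorem, with multiplicities truncated at level two. These results concern fixed lines. To our knowledge, it has remained open whether Yamanoi's theorem holds for non-integrable $J$. Its proofs rely on holomorphic cross-ratios or on semistable reduction, and neither is available here. Even the projection to the base need not be pseudoholomorphic.

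We show that the theorem does hold. Let $(X,J)$ be a closed connected smooth almost complex $4$-manifold, tamed by a symplectic form $\omega$. Let $B$ be a closed Riemann surface with an area form $\omega_B$ of mass $1$. We call a smooth surjection $\pi\colon X\to B$ with connected fibers a \emph{$J$-fibration} if:
\begin{itemize}
\item[(F1)] at regular points, $\ker d\pi$ is $J$-invariant and $J$ induces on $TX/\ker d\pi$ the orientation of $B$;
\item[(F2)] near each critical point, called a \emph{node}, $J$ is integrable and $\pi=x_1x_2$ in holomorphic coordinates;
\item[(F3)] no vanishing cycle is contractible in a regular fiber.
\end{itemize}
For a fiber bundle only (F1) is a condition. A \emph{horizontal $J$-curve} $D$ is a finite union of distinct irreducible closed $J$-holomorphic curves, none contained in a fiber. It may be empty, singular, or tangent to fibers. We write $\gamma$ for the genus of a regular fiber and $q$ for the degree of $D$ over $B$. We fix a closed $2$-form $\eta$ representing $K_X+D$, where $K_X=-c_1(X,J)$.

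Let $Y$ be a connected Riemann surface with a proper holomorphic map $p\colon Y\to\C$ of degree $d$, and put $Y_t=\{|p|\le t\}$. For a $2$-form $\alpha$ and a divisor $E$ on $Y$, set
\[
T(r,\alpha)=\frac1d\int_1^r\Bigl(\int_{Y_t}\alpha\Bigr)\frac{dt}{t},
\qquad
N(r,E)=\frac1d\int_1^r\deg\bigl(E|_{Y_t}\bigr)\frac{dt}{t}.
\]
We write $\Nb(r,Z)$ when a discrete set $Z$ is counted without multiplicity, and $\Nram(r)$ for the counting function of the ramification divisor of $p$. For $f\colon Y\to X$ and $g=\pi\circ f$, put $T_f(r)=T(r,f^*\omega)$, $T_g(r)=T(r,g^*\omega_B)$ and $\Nb_f(r,D)=\Nb(r,f^{-1}(D))$. The sign $\|$ means that an estimate holds for large $r$ outside a set of finite logarithmic measure.

\begin{thm}\label{thm:main}
Let $\pi\colon X\to B$ be a $J$-fibration and let $D$ be a horizontal $J$-curve containing no node, with $2\gamma-2+q>0$. There is a constant $C$ with the following property. Let $Y$ be a connected Riemann surface and let $f\colon Y\to X$ be $J$-holomorphic, with $g=\pi\circ f$ non-constant and $f(Y)\not\subset D$.
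\begin{itemize}
\item[(a)] If $Y$ is a finite branched covering of $\C$, then
\[
T(r,f^*\eta)\le\Nb_f(r,D)+\Nram(r)+C\,T_g(r)+O\Bigl(\sqrt{T_f(r)\log T_f(r)}\Bigr)\quad\|.
\]
\item[(b)] If $Y$ is closed, then
\[
\int_Yf^*\eta\le\#f^{-1}(D)-\chi(Y)+C\deg g .
\]
\end{itemize}
\end{thm}

On the total space of an $S^2$-bundle over a surface, every tamed $J$ admits a fibration by $J$-holomorphic spheres \cite{Gr,Mc,AM}. So in this case the theorem places no restriction on $J$. If the fibers have $\omega$-area $1$, we can take $\eta=(q-2)\omega+c\,\pi^*\omega_B$ for some $c\in\mathbb R$, and we get the following.

\begin{cor}\label{cor:ruled}
Assume that the fibers are spheres of area $1$, and let $f\colon\C\to X$ be $J$-holomorphic with $g$ non-constant and $T_g(r)=o(T_f(r))$. For every horizontal $J$-curve $D$ of degree $q\ge3$ that does not contain $f(\C)$,
\[
(q-2)T_f(r)\le\Nb_f(r,D)+o(T_f(r))\quad\|.
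\]
\end{cor}

The coefficient $q-2$ is optimal already for a product. Our second theorem is closer to Nevanlinna's formulation, because its targets need not come from a closed curve. Let $\nu(\zeta,u)\,\partial_u$ be a smooth family of vector fields on $\PP^1$, parametrized by $\zeta\in\C$, and consider smooth maps $u\colon\C\to\PP^1$ satisfying
\begin{equation}\label{eq:CR}
u_{\bar\zeta}=\nu(\zeta,u).
\end{equation}
Their graphs are the pseudoholomorphic sections of an almost complex structure on $\C\times\PP^1$. Put
\[
T_u(r)=T\Bigl(r,\frac{|u_\zeta|^2+|u_{\bar\zeta}|^2}{\pi(1+|u|^2)^2}\,dA\Bigr),
\qquad
T_\nu(r)=T\bigl(r,\|\nu(\zeta,\cdot)\|_{C^1}^2\,dA\bigr).
\]

\begin{thm}\label{thm:small}
Let $f,a_1,\dots,a_q$, with $q\ge3$, be distinct solutions of \eqref{eq:CR}, and let $f$ be non-constant. Then, with $C_q$ depending only on $q$,
\[
(q-2)T_f(r)\le\sum_{j=1}^q\Nb(r,f=a_j)+C_q\Bigl(T_\nu(r)+\sum_{j=1}^qT_{a_j}(r)\Bigr)+O\Bigl(\sqrt{T_f(r)\log T_f(r)}\Bigr)\quad\|.
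\]
\end{thm}

For $\nu=0$ this contains Yamanoi's theorem on small functions, which we do not use. The contribution of this paper is the non-integrable case of both theorems.

Here is an outline of the proof. To a point $x$ and $q$ marked points in its fiber we attach a point $\kappa$ of a projective space. It records the marked points as seen from $x$, at the scale of the nearest one. In genus zero this is Kapranov's map \cite{Ka}. For an arbitrary smooth family of such configurations, we bound the signed area of $\kappa$ by the Euler characteristic of the parameter surface and the length of its boundary. This is a form of the Milnor--Wood inequality \cite{Mi,Wo}. Rotation numbers have been used in this way for closed surfaces, in topological proofs of Szpiro's inequality \cite{ABKP,BKP} and in the study of sections of Lefschetz fibrations \cite{Sm,BKM,Ha}. What we need in addition is a boundary term that stays bounded when marked points collide. It makes a resolution of $D$ unnecessary.

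The almost complex structure enters afterwards. Along a $J$-holomorphic curve, we show that $\kappa$ has a lift $\Psi$ with $|\bar\partial\Psi|\le\sigma|\Psi|$, where $\sigma^2$ is controlled on average by the area of the curve. As in Duval's Poincar\'e--Lelong formulas \cite{Du18}, an error of this kind contributes only a boundary length to Jensen's formula. This identifies the area of $\kappa$ with $T(r,f^*\eta)$, up to admissible errors. The same inequality bounds the energy of $\kappa$, so a length--area argument disposes of all boundary terms.

\medskip
\noindent\emph{Organization of the paper.}
Section~\ref{sec:value} sets up Jensen's formula for almost holomorphic sections. Section~\ref{sec:twist} proves the topological inequality. Theorems~\ref{thm:main} and~\ref{thm:small} are proved in Sections~\ref{sec:main} and~\ref{sec:small}.

\medskip
\noindent\emph{Notation and conventions.}
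The letter $\zeta$ is a local holomorphic coordinate on the source, centered at the point under discussion. The letters $c,C$ denote positive constants that may change from line to line, and $u\asymp v$ means $cv\le u\le Cv$. The Fubini--Study form $\FS$ gives area $1$ to a line. Distances on $X$ and $B$ refer to fixed smooth metrics.

\section{Value distribution theory for almost holomorphic sections}\label{sec:value}

A \emph{density} $\sigma$ on $Y$ is locally of the form $s(\zeta)|d\zeta|$ with $s\ge0$, for instance $|df|$. We regard $\sigma^2$ as a $2$-form. For a density $\sigma$ and a function $u$, put
\[
L(r,\sigma)=\frac1d\int_1^r\Bigl(\int_{\partial Y_t}\sigma\Bigr)\frac{dt}{t},
\qquad
M(r,u)=\frac1{2\pi d}\int_{\partial Y_r}u\;d\arg p .
\]

Let $Z\subset Y$ be closed and discrete, and let $\sigma$ be a density lying in $L^k_{\mathrm{loc}}$ for some $k>2$. Let $\mathcal L$ be a smooth Hermitian line bundle on $Y$ with a unitary connection $\nabla$ and Chern form $c_1(\mathcal L)$. We call a section $\Phi$ of $\mathcal L\otimes\C^n$ \emph{$\sigma$-meromorphic} if it is smooth and nowhere zero on $Y\setminus Z$, is $O(|\zeta|^{-N})$ for some $N$ at each point of $Z$, and satisfies
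\[
|\bar\partial\Phi|\le\sigma|\Phi|\quad\text{on }Y\setminus Z,\qquad\text{where }\bar\partial=\nabla^{0,1}.
\]
The next lemma is the classical similarity principle.

\begin{lem}\label{lem:sim}
Near a point of $Z$, a $\sigma$-meromorphic section has the form $\Phi=\zeta^me$, with $m\in\mathbb Z$, $e\in W^{1,k}$ and $e(0)\neq0$.
\end{lem}

\begin{proof}
In a smooth frame we have $\Phi_{\bar\zeta}=A\Phi$, where the matrix $A=\Phi_{\bar\zeta}\Phi^*/|\Phi|^2$ lies in $L^k$. Let $\mathcal C$ be the Cauchy transform of a small disc. By contraction in $L^\infty$, the equation $H=I+\mathcal C(AH)$ has a solution $H\in W^{1,k}$ uniformly close to $I$. Then $H^{-1}\Phi$ is holomorphic on the punctured disc and has polynomial growth, so it is meromorphic.
\end{proof}

Let $u$ be a positive continuous function on $Y\setminus Z$ with $u\asymp|\zeta|^m$ near each point of $Z$. The exponents $m$ form a divisor $\dv u$, and we set
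\[
\NN(r,u)=N(r,\dv u)-M(r,\log u).
\]
Directly from the definition,
\begin{equation}\label{eq:mono}
\NN(r,uv)=\NN(r,u)+\NN(r,v),\qquad u\le Cv\ \Longrightarrow\ \NN(r,v)\le\NN(r,u)+\log C .
\end{equation}

\begin{lem}\label{lem:jensen}
Let $\Phi$ be $\sigma$-meromorphic and let $\kappa=[\Phi]\colon Y\setminus Z\to\PP^{n-1}$. Then $|d\kappa|\in L^2_{\mathrm{loc}}(Y)$, and with absolute constants
\begin{gather}
|d\kappa|^2\le C_1\kappa^*\FS+C_2\sigma^2,\label{eq:energy}\\
\bigl|T(r,\kappa^*\FS)+\NN(r,|\Phi|)-T(r,c_1(\mathcal L))+M(1,\log|\Phi|)\bigr|\le C\,L(r,\sigma).\label{eq:jensen}
\end{gather}
If instead $Y$ is closed, then $\int_Y\kappa^*\FS+\deg\dv|\Phi|=\int_Yc_1(\mathcal L)$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:sim}, $\kappa=[e]$ is in $W^{1,k}$ near $Z$. The form $\kappa^*\FS$ is a positive multiple of $|\partial\kappa|^2-|\bar\partial\kappa|^2$, and $|\bar\partial\kappa|\le C\sigma$. This gives \eqref{eq:energy}.

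The $1$-form $\alpha=\langle\nabla\Phi,\Phi\rangle/|\Phi|^2$ has real part $d\log|\Phi|$, and its $(0,1)$-part is bounded by $\sigma$. Hence $\theta_\Phi=\frac1{2\pi}\operatorname{Im}\alpha$ satisfies
\[
\theta_\Phi=\frac1{2\pi}*d\log|\Phi|+O(\sigma),\qquad d\theta_\Phi=\kappa^*\FS-c_1(\mathcal L)\quad\text{on }Y\setminus Z.
\]
A density in $L^2$ has integral tending to $0$ on a suitable sequence of circles $|\zeta|=\varepsilon\to0$. So by Lemma~\ref{lem:sim} the integral of $\theta_\Phi$ on such circles tends to $m$. For almost every $t$, Stokes' theorem therefore gives
\[
\int_{\partial Y_t}\theta_\Phi=\int_{Y_t}\bigl(\kappa^*\FS-c_1(\mathcal L)\bigr)+\deg\bigl(\dv|\Phi|\big|_{Y_t}\bigr).
\]
Divide by $d$ and integrate against $dt/t$ over $[1,r]$. The left side becomes $M(r,\log|\Phi|)-M(1,\log|\Phi|)+O(L(r,\sigma))$, which proves \eqref{eq:jensen}. When $Y$ is closed there is no boundary term.
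\end{proof}

We also need an integrated length--area estimate of the kind found by Miles \cite{Mil}.

\begin{lem}\label{lem:length}
Let $\sigma\in L^2_{\mathrm{loc}}$ be a non-zero density and let $T=T(r,\sigma^2)$. Then $L(r,\sigma)=O(\sqrt{T\log T})\ \|$.
\end{lem}

\begin{proof}
Put $x=\log t$, $R=\log r$ and $E(x)=\frac1d\int_{Y_t}\sigma^2$. By Cauchy--Schwarz, $\frac1d\int_{\partial Y_t}\sigma\le\sqrt{2\pi E'(x)}$. With $\varepsilon=1/E(R)$, a second application gives
\[
L(r,\sigma)^2\le2\pi\int_0^RE'(x)(R-x+\varepsilon)\,dx\int_0^R\frac{dx}{R-x+\varepsilon}\le2\pi(T+1)\log\bigl(1+RE(R)\bigr).
\]
Since $E(R)=dT/dR$, we have $E(R)\le T^2$ outside a set of $R$ of finite measure. Finally $R=O(T)$.
\end{proof}

\section{Configurations in the fibers and the twist inequality}\label{sec:twist}

Throughout this section $\pi$ is a $J$-fibration and $2\gamma-2+q>0$. No pseudoholomorphic map appears in it.

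Let $K$ be the vertical cotangent bundle, extended over the nodes by the frame $dx_1/x_1$. Its Chern class is $K_X-\pi^*K_B$. An \emph{adapted chart} $(z,w)$ consists of a holomorphic coordinate $z$ of $B$ and a smooth function $w$ that is a holomorphic coordinate on each fiber. Such charts exist at regular points, because isothermal coordinates depend smoothly on parameters. If $\gamma=0$, there are no nodes by (F3), and $w$ can be chosen to identify whole fibers with $\PP^1$.

Fix a compact set $X_0\supset D$ without nodes, with $X_0=X$ if there are no nodes. The configurations $(x,a_1,\dots,a_q)$ of points on one fiber, with all $a_j\in X_0$, form a compact set. Cover it by finitely many small open coordinate boxes of the following kind. The base point ranges over a disc, and each of the $q+1$ points ranges over a disc in an adapted fiber coordinate. Two points use either the same disc or discs with disjoint closures. The coordinate of $x$ is written $w$, and that of $a_j$ is again written $a_j$. If $x$ is near a node, we use $(x_1,x_2)$ in place of $(z,w)$. If $\gamma=0$, all the discs of a box are bounded discs in one global fiber coordinate.

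Let $\U$ be the set of configurations in these boxes whose fiber is regular and whose $q+1$ points are distinct. On $\U$ put
\[
\rho=\min_j\dist(x,a_j),\qquad\delta=\max_{i,j}\dist(a_i,a_j),\qquad\Delta=\prod_{i<j}\dist(a_i,a_j),
\]
with $\rho=1$ if $q=0$. We now define a nowhere vanishing section $\Phi$ of $K_x\otimes\C^n$ over $\U$.

\smallskip
\emph{The case $\gamma=0$.} Let $n=q$ and
\[
\Phi_j=\Bigl(\frac1{w-a_j}-\frac1q\sum_{i=1}^q\frac1{w-a_i}\Bigr)dw,\qquad\text{so that}\qquad\Phi_i-\Phi_j=\frac{(a_i-a_j)\,dw}{(w-a_i)(w-a_j)} .
\]
Each $\Phi_j$ is the value at $x$ of the meromorphic $1$-form on the fiber with prescribed simple poles and residues. So it does not depend on the chart. Since $\sum\Phi_j=0$, we have $|\Phi|\asymp\max_j|\Phi_i-\Phi_j|$ for any $i$. Taking $a_i$ nearest to $x$, we find
\begin{equation}\label{eq:size0}
|\Phi|\asymp\frac{\delta}{\rho(\rho+\delta)} .
\end{equation}

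\emph{The case $\gamma\ge1$.} Choose smooth sections $\phi_1,\dots,\phi_m$ of $K$ with no common zero. Choose $\psi(x,a)\in K_x$, defined for $x\ne a$ on one fiber with $a$ near $X_0$, such that $\psi$ is smooth, is supported near the diagonal, and differs from $dw/(w-a)$ by a smooth term in adapted charts. A partition of unity provides $\psi$, since changes of adapted chart are holomorphic in $w$. Put
\[
\Phi=\bigl(\phi_1(x),\dots,\phi_m(x),\psi(x,a_1),\dots,\psi(x,a_q)\bigr).
\]
In a box, let $I$ be the set of $j$ for which $a_j$ uses the same disc as $x$. Then
\begin{equation}\label{eq:size1}
\Phi(\partial_w)=A\,\Xi,\qquad\Xi=\Bigl(1,\Bigl(\frac1{w-a_j}\Bigr)_{j\in I}\Bigr),\qquad|\Phi|\asymp\frac1\rho,
\end{equation}
where $A$ is a smooth injective matrix on the closed box. Near a node, $\partial_w$ stands for $x_1\partial_{x_1}-x_2\partial_{x_2}$ and $I$ is empty.

\smallskip
In both cases put $\kappa=[\Phi]\colon\U\to\PP^{n-1}$. Let $\hU\to\U$ be the circle bundle of vertical tangent directions $v$ at $x$, and define
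\[
G=\Bigl(x,a_1,\dots,a_q,\frac{\Phi(v)}{|\Phi(v)|}\Bigr)\colon\hU\to X^{q+1}\times S^{2n-1},
\qquad
\theta=\frac1{2\pi}\operatorname{Im}\frac{\langle d(\Phi(v)),\Phi(v)\rangle}{|\Phi(v)|^2}.
\]
Then $d\theta=\kappa^*\FS$, and $\theta$ has integral $1$ on the loop that rotates $v$ once. For a path $\beta$ in $\U$ or $\hU$, let $\ell(\beta)$ be the length of its image in $X^{q+1}\times\PP^{n-1}$.

Next we recall the fractional Dehn twist coefficient $\tau$; see \cite{Ma,IK}. Consider a hyperbolic surface of finite type with one geodesic boundary circle, and its mapping classes fixing that circle pointwise. Remove the closure of one lift of the circle from the boundary of the compactified universal cover. The mapping classes act on the remaining line. The boundary Dehn twist is central and acts freely, so we may take it to be the unit translation. Then $\tau$ is the translation number, and it has the following properties.
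\begin{itemize}
\item[(T1)] $|\tau(\beta\beta')-\tau(\beta)-\tau(\beta')|\le1$.
\item[(T2)] $\tau$ is invariant under conjugation, and $\tau(\beta^m)=m\tau(\beta)$ for $m\in\mathbb Z$.
\item[(T3)] Multiplication by the boundary twist adds $1$ to $\tau$.
\item[(T4)] $\tau(\beta)=0$ if $\beta$ preserves, up to isotopy relative to its ends, an arc from the boundary to itself that is not homotopic into the boundary.
\end{itemize}
A point of $\hU$ determines such a surface: remove the $a_j$ from the fiber, replace $x$ by its circle of tangent directions, and parametrize this circle by the angle from $v$. So each loop $\beta$ in $\hU$ has a monodromy, and hence a number $\tau(\beta)$. The monodromy of the loop that rotates $v$ once is a boundary twist. We choose the sign of $\tau$ so that this loop has $\tau=1$.

\begin{lem}\label{lem:local}
\begin{itemize}
\item[(i)] For every $\varepsilon>0$, the space $\hU$ is a finite union of path-connected sets whose images under $G$ have diameter less than $\varepsilon$.
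\item[(ii)] There is $\varepsilon_0>0$ such that $\tau(\beta)=0$ for every loop $\beta$ whose image under $G$ has diameter at most $\varepsilon_0$.
\end{itemize}
\end{lem}

\begin{proof}
Write $v=\lambda\partial_w$ with $|\lambda|=1$.

(i) Over each box, $\hU$ is a semialgebraic set in the coordinates. If $\gamma=0$, the last component of $G$ is semialgebraic. If $\gamma\ge1$, it is a uniformly continuous function of the coordinates and of the semialgebraic map $\lambda\Xi/|\Xi|$, by \eqref{eq:size1}. Divide the bounded ranges of the coordinates and of this map into small cubes. Their preimages are semialgebraic, so each has finitely many path components.

(ii) By compactness it suffices to treat loops whose image lies near a given point $y$ of the closure of $G(\hU)$. Over the preimage of a neighborhood of $y$, we construct a continuous family of smooth simple closed curves through $x$ in the fiber. They will avoid the $a_j$, be non-contractible in the punctured fiber, and meet $v$ at a nearly constant angle. Such a family gives an arc as in (T4) that is preserved by the monodromy, and this proves (ii). The point $y$ determines a limit configuration, and we work in a small box centered at it.

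If $\gamma=0$, the last component $\xi$ of $y$ is a unit vector with $\sum\xi_j=0$. So there is a real line in $\C$ that misses all the $\xi_j$ and has some of them on each side. The M\"obius map
\[
a\longmapsto\frac{\lambda}{|\Phi(\partial_w)|}\Bigl(\frac1{w-a}-\frac1q\sum_i\frac1{w-a_i}\Bigr)
\]
sends $x$ to $\infty$ and each $a_j$ close to $\xi_j$. The preimage of the line is a circle through $x$. It makes a constant angle with $v$ and has marked points on both sides.

Now let $\gamma\ge1$. Since $A$ is injective, $y$ determines the limit $\xi=(\xi_0,(\xi_j)_{j\in I})$ of $\lambda\Xi/|\Xi|$. There are three cases.

Suppose that $x$ coincides in the limit with some $a_j$. Then $|\Xi|\to\infty$, so $\xi_0=0$ and some $\xi_j$ is non-zero. Choose a real line that misses $0$ and all the $\xi_j$ and separates $0$ from one of them. Its preimage under $a\mapsto\lambda/(|\Xi|(w-a))$ is a small circle through $x$, at a constant angle with $v$. It avoids the marked points and encloses at least one of them, and its exterior has positive genus.

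Suppose that the limit of $x$ is neither a marked point nor a node. Then $\lambda$ converges. Choose a simple closed curve through this limit point in the limit fiber, avoiding the nodes and the marked points. Take it non-separating if that fiber is regular, and parallel to a vanishing cycle otherwise. Moving it slightly gives the family, which is non-contractible by (F3).

Suppose finally that the limit of $x$ is a node. Again $\lambda$ converges, and we take the vanishing cycle $s\mapsto(e^{is}x_1,e^{-is}x_2)$.
\end{proof}

\begin{lem}\label{lem:twist}
Every piecewise smooth loop $\beta$ in $\hU$ satisfies $\bigl|\tau(\beta)-\int_\beta\theta\bigr|\le C\ell(\beta)$.
\end{lem}

\begin{proof}
Both sides are multiplied by $m$ when $\beta$ is traversed $m$ times. So it is enough to obtain the bound $C(\ell(\beta)+1)$. Rotate $v$ along $\beta$ so that $\theta$ vanishes on the resulting path, and close this path by less than one turn of $v$. By (T3), this changes $\tau(\beta)$ and $\int_\beta\theta$ by the same integer. We may thus assume that $|\int_\beta\theta|\le1$ and that $G\circ\beta$ has length at most $C(\ell(\beta)+1)$.

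Put $\varepsilon=\varepsilon_0/6$. Take sets $W_i$ as in Lemma~\ref{lem:local}(i), and points $y_i\in W_i$. Call a path \emph{short} if its image under $G$ has diameter at most $3\varepsilon$. For each pair $y_i,y_j$ that can be joined by a short path, fix one such path $e_{ij}$. Cut $\beta$ into $m\le C(\ell(\beta)+1)$ arcs with images of diameter at most $\varepsilon$, and join each cut point to some $y_i$ inside $W_i$. Then $\beta$ is freely homotopic to a chain of $m$ short paths between the $y_i$. By Lemma~\ref{lem:local}(ii), each of them differs from the corresponding $e_{ij}$ by a loop with $\tau=0$.

Fix a base point in each of the finitely many components of $\hU$, and paths from it to the $y_i$. Then $\beta$ is conjugate to a product of $m$ elements with $\tau=0$ and $m$ elements from a fixed finite list. By (T1) and (T2), $|\tau(\beta)|\le Cm$.
\end{proof}

For a smooth map $F$ from a Riemann surface to $\U$, we write $\kappa$ for $\kappa\circ F$. Let $\sigma_F=|dx|+\sum|da_j|+|d\kappa|$ be the induced density.

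\begin{pro}\label{pro:MW}
Let $Z\subset Y$ be closed and discrete, and let $F\colon Y\setminus Z\to\U$ be a smooth map with $\sigma_F\in L^2_{\mathrm{loc}}(Y)$. Then
\[
T(r,\kappa^*\FS)\le\Nb(r,Z)+\Nram(r)+C\,L(r,\sigma_F).
\]
If instead $Y$ is closed and $Z\neq\emptyset$, then $\int_Y\kappa^*\FS\le\#Z-\chi(Y)+1$.
\end{pro}

\begin{proof}
Let $\Sigma\subset Y\setminus Z$ be a compact connected surface of genus $h$ with boundary circles $\beta_1,\dots,\beta_m$, where $m\ge1$. Oriented circle bundles over $\Sigma$ are trivial, so $F|_\Sigma$ lifts to $\hU$, and $\int_\Sigma\kappa^*\FS=\sum_i\int_{\beta_i}\theta$.

In $\pi_1(\Sigma)$, a product of conjugates of the $\beta_i$ and of $h$ commutators is trivial. By (T2), a commutator is a product of two elements with opposite values of $\tau$. If a product of $N$ elements is trivial, then (T1) and (T2) bound the sum of their values of $\tau$ by $\max(0,N-2)$. Here $N-2=2h+m-2=-\chi(\Sigma)\ge-1$. With Lemma~\ref{lem:twist} we obtain
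\[
\int_\Sigma\kappa^*\FS\le1-\chi(\Sigma)+C\int_{\partial\Sigma}\sigma_F .
\]

Apply this, for almost every $t$, to the components of $Y_t$ with small discs around $Z$ removed. As $\sigma_F\in L^2_{\mathrm{loc}}$, we can shrink the discs so that their boundary terms tend to $0$. There are at most $d$ components, and $d-\chi(Y_t)$ is the total ramification $n_{\mathrm{ram}}(t)$ of $p$ in $Y_t$. Hence
\[
\int_{Y_t}\kappa^*\FS\le\#(Z\cap Y_t)+n_{\mathrm{ram}}(t)+C\int_{\partial Y_t}\sigma_F ,
\]
and we integrate in $t$. The closed case is the same, with one component and no outer boundary.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection*{Step 1: The sheets of $D$ and their collisions}

In an adapted chart, $T^{0,1}X$ is spanned by $\partial_{\bar w}$ and $\partial_{\bar z}+\mu\partial_z+\nu\partial_w$ for smooth functions $\mu,\nu$; compare \cite[Section 1]{ST}. The coefficient $\mu$ does not depend on the choice of $w$. It vanishes near the nodes by (F2), and $\sup|\mu|<1$ by (F1). A map $\zeta\mapsto(z,w)$ is $J$-holomorphic exactly when
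\begin{equation}\label{eq:J}
z_{\bar\zeta}=\mu(z,w)\,\overline{z_\zeta},\qquad w_{\bar\zeta}=\nu(z,w)\,\overline{z_\zeta}.
\end{equation}
In particular $dz$ has bounded distortion, and $|dg|^2\asymp g^*\omega_B$. For a point $b$ of the base chart, put $\xi_b=(z-b)-\mu\,\overline{(z-b)}$. Along a $J$-holomorphic curve,
\begin{equation}\label{eq:xi}
|\xi_b|\asymp|z-b|,\qquad\bar\partial\xi_b=-\overline{(z-b)}\;\bar\partial\mu .
\end{equation}
Suppose that the curve is not in a fiber and that $z(0)=b$. By the similarity principle, $\xi_b$ vanishes to a finite order $m$. Since it is smooth, its first non-zero Taylor polynomial is a multiple of $\zeta^m$. Therefore
\begin{equation}\label{eq:order}
|z-b|\asymp|\zeta|^m,\qquad|z_\zeta|\asymp|\zeta|^{m-1}.
\end{equation}

Choose a non-empty finite set $S\subset B$, containing the critical values of $\pi$, outside which $D\to B$ is an unramified covering with $q$ sheets. Let $\widetilde B\to B$ be a connected finite branched covering, unramified outside $S$, on which the sheets become single-valued continuous maps $a_1,\dots,a_q\colon\widetilde B\to X$. Applying \eqref{eq:order} to the branches of $D$, for which $m\le q$, we find that the gradients of the sheets with respect to $z$ satisfy
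\begin{equation}\label{eq:sheets}
|\nabla a_j|\le C\dist(z,S)^{1/q-1}.
\end{equation}

By \eqref{eq:J}, a sheet $w=a(z)$ satisfies $a_{\bar z}+\mu(z,a)a_z=\nu(z,a)$. So along any $J$-holomorphic curve in the same chart,
\[
\partial_{\bar\zeta}\bigl(w-a(z)\bigr)=\Bigl[\nu(z,w)-\nu(z,a)-\bigl(\mu(z,w)-\mu(z,a)\bigr)a_z\Bigr]\overline{z_\zeta}.
\]
This gives the basic estimate
\begin{equation}\label{eq:key}
|\bar\partial(w-a_j)|\le C\,(1+|\nabla a_j|)\,|dz|\;|w-a_j| .
\end{equation}

\begin{lem}\label{lem:coll}
\begin{itemize}
\item[(i)] There is an integer $N$ such that $\Delta\ge c\prod_{b\in S}\dist(z,b)^N$ on $\widetilde B$.
\item[(ii)] Suppose that $q\ge2$ and that all the $a_j$ coincide at $\tilde b\in\widetilde B$. In an adapted chart there is an index $l$ such that the quotients $c_j=(a_1-a_j)/(a_1-a_l)$ are bounded near $\tilde b$. Their gradients with respect to $z$ lie in $L^k$ for some $k>2$.
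\end{itemize}
\end{lem}

\begin{proof}
Let $\tilde b$ lie over $S$. The sheet $a_i$ maps a punctured neighborhood of $\tilde b$ onto a punctured branch of $D$ as a finite covering. So this neighborhood has a parameter $\zeta$ in which $a_i$ is a $J$-holomorphic disc. Let $m$ be as in \eqref{eq:order} for this disc. If $j\ne i$ and $a_j(\tilde b)=a_i(\tilde b)$, we apply \eqref{eq:key} along the disc. With \eqref{eq:sheets} this gives
\[
|\partial_{\bar\zeta}(a_i-a_j)|\le C|\zeta|^{m/q-1}|a_i-a_j| .
\]
The coefficient lies in $L^{k'}$ for some $k'>2$. By Lemma~\ref{lem:sim}, $a_i-a_j=\zeta^{m_j}e_j$ with $e_j\in W^{1,k'}$ and $e_j(0)\ne0$. This proves (i).

For (ii), take $i=1$ and choose $l$ with $m_l$ minimal. Then each $c_j$ lies in $W^{1,k'}$ as a function of $\zeta$, and by \eqref{eq:order}
\[
\int|\nabla_zc_j|^k\,dA(z)\le C\int|\nabla_\zeta c_j|^k\,|\zeta|^{-(m-1)(k-2)}\,dA(\zeta).
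\]
By H\"older's inequality this is finite when $k>2$ is close to $2$.
\end{proof}

We can now fix a function $h\ge1$ in $L^k(B)$, with $k>2$, that dominates all the $|\nabla a_j|$, and also the $|\nabla c_j|$ near the points in Lemma~\ref{lem:coll}(ii).

\subsection*{Step 2: First Main Theorems for the fibers and for $D$}

Let $f$ be as in part (a). The set $Z=f^{-1}(D)\cup g^{-1}(S)$ is discrete, because distinct $J$-curves meet in isolated points. Pull back $\widetilde B\to B$ by $g$ over $Y\setminus Z$, take a component, and complete it to a finite branched covering of $Y$. Passing to this covering does not change the functions $T$. By the Riemann--Hurwitz formula, it does not change $\Nb(r,Z)+\Nram(r)$ either. So in proving
\begin{equation}\label{eq:goal}
T(r,f^*\eta)\le\Nb(r,Z)+\Nram(r)+C\,T_g(r)+O\Bigl(\sqrt{T_f\log T_f}\Bigr)\quad\|
\end{equation}
we may assume that $g$ lifts to $\widetilde B$. Then $F=(f,a_1,\dots,a_q)$ maps $Y\setminus Z$ to $\U$. Put
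\[
\sigma=|df|+h(g)\,|dg| .
\]
We have $|da_j|\le C\sigma$. Also $\sigma\in L^k_{\mathrm{loc}}$, because locally $h(g)^k|dg|^k\le Cg^*(h^k\omega_B)$ and $g$ has bounded multiplicity. In what follows, $\mathcal E$ denotes any term that is $O(L(r,\sigma)+1)$. The constants in front of $T_g$ will never depend on $f$ or $Y$.

\smallskip
\emph{The fibers.} For $b\in B$, give $\mathcal O(b)$ the metric with Chern form $\omega_B$ for which the canonical section $s_b$ has maximum norm $1$. Then $|s_b|\asymp\dist(\cdot,b)$ uniformly in $b$. With a cutoff function $\chi_b$ equal to $1$ near $b$, put
\[
\tilde s_b=\exp\Bigl(\chi_b\log\frac{\xi_b}{z-b}\Bigr)\,\pi^*s_b .
\]
The principal logarithm is defined and bounded here, since $\sup|\mu|<1$. By \eqref{eq:xi}, $f^*\tilde s_b$ is $C|df|$-meromorphic with exceptional set $g^{-1}(b)$, uniformly in $b$. Lemma~\ref{lem:jensen} with $n=1$ gives
\begin{equation}\label{eq:FMTb}
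\NN\bigl(r,\dist(g,b)\bigr)=T_g(r)+\mathcal E .
\end{equation}
More precisely, with $C$ independent of $b$, it gives
\begin{equation}\label{eq:Nb}
\Nb\bigl(r,g^{-1}(b)\bigr)\le T_g(r)+C\,L(r,|df|)+C-M\bigl(1,\log\dist(g,b)\bigr).
\end{equation}
Integrate \eqref{eq:Nb} in $b$ against $h^2\omega_B$. The last term has a finite integral, because $h^2\in L^{k/2}$ and $k/2>1$. By the area formula, the left side becomes $T(r,g^*(h^2\omega_B))$. Since $|df|^2\asymp f^*\omega$, we conclude that
\begin{equation}\label{eq:Tsigma}
T(r,\sigma^2)\le C\,T_f(r)+\mathcal E .
\end{equation}

\smallskip
\emph{The curve $D$.} Near a point of $X$, let $P=\prod(w-a_j)$, where the product is over the sheets that tend to this point. If the point is not on $D$, then $P=1$. Finitely many such continuous functions $P_i$ define $D$. Each ratio $P_i/P_{i'}$ is locally a smooth non-vanishing function of $(x,a_1,\dots,a_q)$. These ratios define a topological line bundle with Chern class dual to $D$, which we identify with a smooth line bundle $\mathcal L_D$. Its canonical section is $P_ie_i$ for continuous local frames $e_i$.

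Approximate the $e_i$ uniformly by smooth frames $e_i'$, take a partition of unity $(\chi_i)$, and put $s_D=\sum\chi_iP_ie_i'$. Locally $s_D$ is $P_i$ times a smooth non-vanishing function of $(x,a_1,\dots,a_q)$. Fix smooth metrics and unitary connections on $\mathcal L_D$ and $K$. Then $|s_D|\asymp\prod_j\dist(x,a_j)$, and $f^*s_D$ is $C\sigma$-meromorphic by \eqref{eq:key}. Lemma~\ref{lem:jensen} gives
\begin{equation}\label{eq:FMTD}
\NN(r,|f^*s_D|)=T\bigl(r,f^*c_1(\mathcal L_D)\bigr)+\mathcal E .
\end{equation}

\subsection*{Step 3: An almost holomorphic lift of $\kappa$}

\begin{lem}\label{lem:lift}
There is a Hermitian line bundle $\mathcal M$ with unitary connection on $Y$, with $|c_1(\mathcal M)|\le Cg^*\omega_B$, and a $C\sigma$-meromorphic section $\Psi$ of $f^*K\otimes\mathcal M^{-1}\otimes\C^n$, such that $[\Psi]=\kappa$ and
\begin{equation}\label{eq:compare}
c\,\Delta\le|\Psi|\,|f^*s_D|\le C .
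\end{equation}
\end{lem}

\begin{proof}
Polynomial growth of $\Psi$ at $Z$ will follow from \eqref{eq:compare} and Lemma~\ref{lem:sim} applied to $f^*s_D$. If $a_i$ is nearest to $x$, then $\dist(x,a_j)\ge\frac12\dist(a_i,a_j)$ for all $j$. Hence
\begin{equation}\label{eq:prod}
c\,\rho\,\Delta\le\prod_j\dist(x,a_j)\le C\rho,\qquad\text{and}\qquad\prod_j\dist(x,a_j)\le C\rho(\rho+\delta)\ \text{ if }q\ge2 .
\end{equation}
By \eqref{eq:key} and the definition of $\Phi$, along $F$ we have
\begin{equation}\label{eq:dbarPhi}
|\bar\partial\Phi|\le C\sigma/\rho .
\end{equation}
If $\gamma\ge1$, take $\mathcal M$ trivial and $\Psi=\Phi$. The lemma then follows from \eqref{eq:size1}, \eqref{eq:prod} and \eqref{eq:dbarPhi}.

Let $\gamma=0$. The same argument works where $\delta\asymp1$, but it fails near the points $\tilde b$ at which all sheets meet. There we divide by $a_1-a_l$, with $l$ as in Lemma~\ref{lem:coll}(ii). To do this globally, take the trivial line bundle on the complement of these points in $\widetilde B$, with its unit section $s_0$. Extend it over each $\tilde b$ by the frame $s_0/(a_1-a_l)$. Choose a metric and a unitary connection for which this frame is unitary and parallel near $\tilde b$, and $s_0$ is unitary and parallel near the other points over $S$. The curvature is supported where $\widetilde B\to B$ is unramified, so it is bounded by $C\omega_B$. Let $\mathcal M$ be the pull-back to $Y$. It is a smooth bundle with a smooth connection, because it is flat and trivialized near $g^{-1}(S)$.

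Put $\Psi=\Phi/s_0$. Since $|s_0|\asymp\delta$, \eqref{eq:size0} gives
\[
|\Psi|\asymp\frac1{\rho(\rho+\delta)},
\]
and \eqref{eq:compare} follows from \eqref{eq:prod}. It remains to bound $\bar\partial\Psi$ near the points $\tilde b$, where $s_0=a_1-a_l$ in the parallel frame.

If $\rho\le\delta$, then $|w-a_j|\le C\delta$ for all $j$. Writing $s_0=(w-a_l)-(w-a_1)$ and using \eqref{eq:key}, we get $|\bar\partial s_0|\le C\sigma|s_0|$. Moreover $|\Phi|\asymp1/\rho$, so \eqref{eq:dbarPhi} yields $|\bar\partial\Psi|\le C\sigma|\Psi|$.

If $\rho\ge\delta$, then $|\Psi|\asymp\rho^{-2}$, and we write
\[
\Psi_1-\Psi_j=\frac{c_j\,dw}{(w-a_1)(w-a_j)} .
\]
Here $c_j$ is bounded, and $|dc_j|\le C\sigma$ by the choice of $h$. So \eqref{eq:key} gives $|\bar\partial(\Psi_1-\Psi_j)|\le C\sigma\rho^{-2}$. As $\sum\Psi_j=0$, this again gives $|\bar\partial\Psi|\le C\sigma|\Psi|$.
\end{proof}

\subsection*{Step 4: End of the proof}

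By \eqref{eq:compare}, Lemma~\ref{lem:coll}(i), \eqref{eq:mono} and \eqref{eq:FMTb},
\[
\NN(r,|\Psi|)+\NN(r,|f^*s_D|)=O(T_g(r))+\mathcal E .
\]
The form $c_1(K)+c_1(\mathcal L_D)$ differs from $\eta+\chi(B)\pi^*\omega_B$ by an exact form on $X$. By Stokes' theorem, an exact form contributes $O(L(r,|df|))$ to $T$. So Lemma~\ref{lem:jensen} for $\Psi$, together with \eqref{eq:FMTD}, gives
\begin{equation}\label{eq:Tkappa}
T(r,\kappa^*\FS)=T(r,f^*\eta)+O(T_g(r))+\mathcal E .
\end{equation}
Put $\hat\sigma=\sigma+|d\kappa|$. Then $\hat\sigma\in L^2_{\mathrm{loc}}$ and $\sigma_F\le C\hat\sigma$. Proposition~\ref{pro:MW} and \eqref{eq:Tkappa} give
\[
T(r,f^*\eta)\le\Nb(r,Z)+\Nram(r)+C\,T_g(r)+O\bigl(L(r,\hat\sigma)+1\bigr).
\]

We now estimate the length. By \eqref{eq:energy}, \eqref{eq:Tsigma} and \eqref{eq:Tkappa},
\[
T(r,\hat\sigma^2)\le C\,T_f(r)+O\bigl(L(r,\hat\sigma)+1\bigr).
\]
By Lemma~\ref{lem:length}, outside an exceptional set the last term is $o(T(r,\hat\sigma^2))$ and can be absorbed on the left. Thus $T(r,\hat\sigma^2)=O(T_f(r))\ \|$, and the same lemma gives $L(r,\hat\sigma)=O(\sqrt{T_f\log T_f})\ \|$. This proves \eqref{eq:goal}.

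We return to the original surface $Y$. Inequality \eqref{eq:Nb} holds there as well, and $L(r,|df|)$ is unchanged by the covering. Hence
\[
\Nb(r,Z)\le\Nb_f(r,D)+\#S\cdot T_g(r)+O\bigl(L(r,|df|)+1\bigr),
\]
and part (a) follows.

Now let $Y$ be closed. The covering in Step 2 multiplies $\int f^*\eta$, $\deg g$ and $\#Z-\chi(Y)$ by its degree, so we may again pass to it. We repeat the argument with the closed case of Lemma~\ref{lem:jensen}, replacing $T$ by the integral over $Y$ and $\NN(r,u)$ by $\deg\dv u$. No length terms occur, and we get
\[
\Bigl|\int_Y\kappa^*\FS-\int_Yf^*\eta\Bigr|\le C\deg g .
\]
Since $\deg g\ge1$, Proposition~\ref{pro:MW} gives $\int_Yf^*\eta\le\#Z-\chi(Y)+C\deg g$. On the original surface we have $\#Z\le\#f^{-1}(D)+\#S\cdot\deg g$. This proves part (b). \qed

\section{Proof of Theorem \ref{thm:small}}\label{sec:small}

Put
\[
H(r)=T_\nu(r)+\sum_jT_{a_j}(r),\qquad\sigma=|df|+\sum_j|da_j|+\|\nu(\zeta,\cdot)\|_{C^1}|d\zeta| ,
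\]
and let $\mathcal E=O(L(r,\sigma)+1)$ as before. The constants in front of $H$ below depend only on $q$.

At any given $\zeta$, a rotation of $\PP^1$ puts the values of $f,a_1,\dots,a_q$ in a disc whose radius depends only on $q$. In this coordinate, any two of these solutions $u,v$ satisfy
\begin{equation}\label{eq:diff}
|\partial_{\bar\zeta}(u-v)|\le C\|\nu(\zeta,\cdot)\|_{C^1}|u-v| .
\end{equation}
By the similarity principle, the set $Z$ where two of them agree is discrete. Consider the section of $\mathcal O(1,1)$ that defines the diagonal of $\PP^1\times\PP^1$. Its norm is the chordal distance, and its pull-back by $(u,v)$ is $C\sigma$-meromorphic by \eqref{eq:diff}. By \eqref{eq:CR} we have $T(r,u^*\FS)=T_u(r)+O(T_\nu(r))$. So Lemma~\ref{lem:jensen} gives
\begin{equation}\label{eq:FMTuv}
\NN\bigl(r,\dist(u,v)\bigr)=T_u(r)+T_v(r)+O(T_\nu(r))+\mathcal E .
\end{equation}
In particular $\NN(r,\Delta)=O(H)+\mathcal E$, and $\Nb(r,Z)\le\sum_j\Nb(r,f=a_j)+O(H)+\mathcal E$.

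We apply Section~\ref{sec:twist} with $\gamma=0$, viewing $F=(f,a_1,\dots,a_q)$ as a map into the configurations of one fiber of a product. By \eqref{eq:diff}, each difference
\[
\Phi_i-\Phi_j=\frac{(a_i-a_j)\,dw}{(f-a_i)(f-a_j)}
\]
is $C\sigma$-meromorphic, and hence so is $\Phi$. By \eqref{eq:size0}, \eqref{eq:prod} and $\delta\ge c\Delta$,
\[
c\,\Delta^2\le|\Phi|\prod_j\dist(f,a_j)\le C .
\]
The cotangent bundle of $\PP^1$ has Chern form $-2\FS$. Thus \eqref{eq:jensen}, \eqref{eq:mono} and \eqref{eq:FMTuv} give
\[
T(r,\kappa^*\FS)=(q-2)T_f(r)+O(H(r))+\mathcal E .
\]
With $\hat\sigma=\sigma+|d\kappa|$, Proposition~\ref{pro:MW} now yields
\[
(q-2)T_f(r)\le\sum_j\Nb(r,f=a_j)+C_qH(r)+O\bigl(L(r,\hat\sigma)+1\bigr).
\]

As in Step 4, \eqref{eq:energy} and Lemma~\ref{lem:length} show that $T(r,\hat\sigma^2)=O(T_f+H)\ \|$. At radii where $H\le T_f$, Lemma~\ref{lem:length} then gives $L(r,\hat\sigma)=O(\sqrt{T_f\log T_f})\ \|$. At radii where $H>T_f$, the theorem is trivial once $C_q\ge q$. \qed

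\end{document}
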